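\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PK}{\mathrm{PK}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\GD}{\mathrm{GD}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Pc}{P^{\circ}}
\newcommand{\I}[1]{\mathbb{I}\{#1\}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{Scaled subordinators and the range of the Poisson--Kingman correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
James, Orbanz and Teh proved that a randomly scaled subordinator, conditioned on a
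total mass $t\le1$ and normalized, is a Poisson--Kingman measure. We determine when
this holds for arbitrary $t>0$, under two hypotheses that cover the scale-invariant,
gamma and stable cases with any scaling law. The answer depends on a number
$r\in[0,1]$, the length of the initial interval on which the scaled L\'evy densities
are exponential tilts of one another. If $r=1$, the correspondence holds for all $t$.
If $r<1$, it holds for $t\le\max\{1,2r\}$, whereas for $t>\max\{1,r+\sqrt r\}$ no
L\'evy density and no mixing distribution give a Poisson--Kingman representation.
Both thresholds are optimal, and between them we give a necessary and sufficient
condition. One consequence is a characterization of the gamma and scale-invariant
densities. A counterexample shows that the classification fails without hypotheses.
\end{abstract}

\section{Overview and main results}

Dividing the jumps of a subordinator by the largest one, which is then discarded,
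produces a random measure with weights in $[0,1]$. James, Orbanz and Teh \cite{JOT}
used such measures to generalize the Indian buffet process. They also tied them to
exchangeable partitions: given a total mass $t\le1$, the normalized weights have a
Poisson--Kingman law \cite[Theorems 1.2 and 4.1]{JOT}. The scale-invariant case is
due to Arratia, Barbour and Tavar\'e \cite{ABT}, and related formulas for ranked
jumps go back to Perman \cite{Perman}.

Later work has concentrated on the stable case. Ipsen and Maller \cite{IM1,IM2}
describe a normalized stable subordinator with its largest jumps removed, as a
mixture of Poisson--Kingman laws with different truncated L\'evy densities.
Camerlenghi, Favaro, Masoero and Broderick \cite{CFMB} characterize stable scaled
processes by the form of their posterior. We know of no result that decides whether
the correspondence of \cite{JOT} extends to $t>1$.

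The difficulty is that the L\'evy density in a Poisson--Kingman representation need
not be the one we started from. Changing it does extend the correspondence in some
cases, and to show that it fails in the others, every L\'evy density and every
mixing distribution has to be excluded. This section fixes notation and states the
results. Sections \ref{sec:cond}--\ref{sec:irregular} contain the details and
examples, and proofs are deferred to the appendix.

\subsection{Background}

A \textbf{L\'evy density} is a measurable function $g\ge0$ on $(0,\infty)$ with
$\int_0^1g=\infty$ and $\int_0^Rsg(s)\,ds<\infty$ for all $R$. Its scaled and
truncated versions are
\[
  g^a(s):=ag(as)\qquad\text{and}\qquad g_a(s):=ag(as)\I{s\le1}.
\]
Let $\lambda$ be a L\'evy density and $\Pc$ a probability measure on $(0,\infty)$.
The \textbf{generalized Dickman measure} $\GD(\lambda,\Pc)$ of \cite{JOT} is obtained
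by drawing $\Delta^\circ\sim\Pc$ and, given $\Delta^\circ=a$, taking as weights the
points of a Poisson process with intensity $\lambda_a$. We write $T$ for its total
mass. If $\Pc$ is the law of the $n$th largest jump of a subordinator with density
$\lambda$, the weights are the ratios of the smaller jumps to that jump.

Since we make statements about individual values of $T$, we fix versions of the
conditional laws. Given $t>0$, let $\PP_g$ be the law of a Poisson process $X$ on
$(0,t)$ with intensity $g$. Write $|X|$ for the sum of its points, and likewise $|x|$
for the sum of the coordinates of a vector. Define a measure on configurations $Y$
with sum $t$ by
\begin{equation}\label{eq:M}
  M_g(F):=\frac1t\,\EE_g\bigl[\,y\,g(y)\,F(X\cup\{y\});\ y>0\,\bigr]
  \qquad\text{where }y:=t-|X|.
\end{equation}
If $M_g$ is finite, the law of the ranked points of $Y/t$ under its normalization is
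$\PK(g|t)$. This is the version constructed by size-biased sampling in
\cite[Section 3]{Pitman}. A law is \textbf{Poisson--Kingman} if it is a mixture over
$z$ of the laws $\PK(\nu|z)$, for some L\'evy density $\nu$. We impose no regularity
on $\nu$ or on the mixing distribution, which only strengthens our negative results.

Let $\QQ_t$ be the law of the ranked, normalized weights of $\GD(\lambda,\Pc)$ given
$T=t$. It is obtained in the same way from the measure $\int M_{\lambda_a}\Pc(da)$.
We consider only those $t$ for which this measure is finite. Its mass is the density
of $T$ at $t$, so at most a null set is excluded.

\subsection{Hypotheses}

Throughout, $\lambda$ is continuous and positive on an interval $(0,b)$, with
$b\le\infty$, and $\Pc$ is concentrated on $(0,b)$. Let $S$ be the support of $\Pc$
in $(0,b)$. We use two hypotheses.
\begin{itemize}
\item[(H1)] $\liminf_{s\downarrow0}s\lambda(s)>0$.
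\item[(H2)] Either $S$ is compact, or
  $s\lambda(s)\le C\bigl(1+\int_{s/2}^s\lambda\bigr)$ on $(0,b)$ for some constant $C$.
\end{itemize}
The inequality in (H2) holds if $\lambda$ is non-increasing, and also if
$s\lambda(s)$ is bounded. Both hypotheses are therefore satisfied, for every $\Pc$,
by the scale-invariant, gamma, stable and generalized gamma densities.

\subsection{Main results}

Write $g\sim_xh$ if $g(s)=e^{\beta s}h(s)$ a.e.\ on $(0,x)$ for some
$\beta\in\mathbb R$, and $g\sim h$ if this is true for some $x>0$. The
\textbf{agreement radius} of the model is
\[
  r:=\sup\{x\in[0,1]:\lambda_a\sim_x\lambda_{a'}\text{ for all }a,a'\in S\}.
\]

\begin{theorem}\label{thm:main}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{enumerate}
\item If $r=1$, then $\QQ_t$ is Poisson--Kingman for every $t>0$.
\item If $r<1$, then $\QQ_t$ is Poisson--Kingman for $t\le\max\{1,2r\}$, and is not
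  Poisson--Kingman for any $t>\max\{1,r+\sqrt r\}$.
\item Neither threshold can be improved. Whenever $r<1$ and
  $\max\{1,2r\}<t\le r+\sqrt r$, there are models with radius $r$ for which $\QQ_t$
  is Poisson--Kingman, and others for which it is not.
\end{enumerate}
\end{theorem}

The case $t\le1$ is the theorem of \cite{JOT}, and needs no hypotheses.
Theorem \ref{thm:criterion} gives a necessary and sufficient condition in the window
of part (iii). For most models, that window is empty:

\begin{corollary}\label{cor:fixed}
Assume \textup{(H1)} and \textup{(H2)}, and let $t>1$. Suppose that $t\ge2$, or that
$S$ is unbounded, or that $\lambda$ is real analytic on $(0,b)$. Then $\QQ_t$ is
Poisson--Kingman if and only if $r=1$. Unless $S$ lies in a geometric progression
$\{ac^n:n\in\mathbb Z\}$, this is the case if and only if
\begin{equation}\label{eq:gamma}
  \lambda(s)=\theta s^{-1}e^{\beta s}
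  \qquad\text{for some }\theta>0\text{ and }\beta\in\mathbb R
\end{equation}
on the interval $(0,\sup S)$.
\end{corollary}

For $b=\infty$, this covers scaling by the largest jump, or by the $n$th largest.
We also obtain the exact range of the theorem of \cite{JOT}, read as a statement
about all scaling laws.

\begin{corollary}\label{cor:range}
Let $b=\infty$, assume \textup{(H1)}, and fix $t>0$. Then $\QQ_t$ is
Poisson--Kingman for every $\Pc$ if and only if $t\le1$ or $\lambda$ has the form
\eqref{eq:gamma}.
\end{corollary}

One might hope that Theorem \ref{thm:main} holds for all positive continuous
densities and all scaling laws. It does not.

\begin{theorem}\label{thm:counter}
For every $t>1$, there are a positive continuous L\'evy density $\lambda$ on
$(0,\infty)$ and a probability measure $\Pc$ such that $r=0$, and yet $\QQ_t$ is
Poisson--Kingman with a continuous L\'evy density $\nu$. Both $\lambda$ and $\nu$ are
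integrable at infinity.
\end{theorem}

Thus (H1) and (H2) cannot both be omitted. We have not determined whether either one
suffices alone, nor whether Corollary \ref{cor:range} needs (H1).

\section{Conditioning on the total mass}\label{sec:cond}

Under $\PP_g$, the sum $|X|$ has a density $f_g$, since the L\'evy measure is
infinite and absolutely continuous \cite[Theorem 27.7]{Sato}. We use the version that
satisfies
\begin{equation}\label{eq:f}
  yf_g(y)=\int_0^ysg(s)f_g(y-s)\,ds\qquad\text{for all }y\in(0,t],
\end{equation}
so $f_g(t)$ is the mass of $M_g$. For a measurable set $E$ of configurations, let
$f_g^E$ be the density of $\PP_g(X\in E,|X|\in dy)$. Call $E$ \textbf{increasing} if
it is preserved by adding points. Part (i) below is a form of the Palm formula of
Perman, Pitman and Yor \cite{PPY}; see also \cite[Lemma 5]{Pitman}.

\begin{lemma}\label{lem:basic}
Let $g$ be a L\'evy density.
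\begin{enumerate}
\item For $k\ge1$ and $\phi\ge0$, with the sum over $k$-tuples of distinct points of $Y$,
\[
  \int\sum_x\phi(x)\I{Y\setminus x\in E}\,M_g(dY)
  =\int_{|x|<t}\phi(x)\prod_{i=1}^kg(x_i)\,f_g^E(t-|x|)\,dx .
\]
\item The function $\sum_{k\ge1}(g\wedge1)^{*k}$ is positive on $(0,t)$. If $E$ is
  increasing and $\PP_g(E,|X|<\eta)>0$, then $f_g^E>0$ a.e.\ on $(\eta,t)$. The
  function $(z,y)\mapsto f_{g^z}(y)$ is bounded away from $0$ on compact subsets of
  $(0,\infty)\times(0,t]$.
\item If $\ell\ge0$ and $\int_0^t|\ell-1|g<\infty$, then
  $M_{\ell g}(dY)=e^{-\int_0^t(\ell-1)g}\prod_{y\in Y}\ell(y)\,M_g(dY)$.
  The same relation holds between $\PP_{\ell g}$ and $\PP_g$.
\end{enumerate}
\end{lemma}

Part (iii) contains the known fact that an exponential tilt changes $M_g$ only by a
constant \cite[Section 4.2]{Pitman}. It also gives
\begin{equation}\label{eq:trunc}
  M_{\lambda_a}(dY)\propto\I{\max Y\le1}\,M_{\lambda^a}(dY).
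\end{equation}
Given $\Delta^\circ=a$ and $T=t$, the normalized weights hence follow
$\PK(\lambda|at)$ conditioned on having no weight above $1/t$. For $t\le1$ the
condition is vacuous, which recovers the result of \cite{JOT}.

\section{Agreement near the origin}\label{sec:origin}

The densities for which $r$ can be positive are easy to describe. Consider the
multiplicative group $G:=\{c>0:\lambda^c\sim\lambda\}$.

\begin{lemma}\label{lem:normal}
If $G\ne\{1\}$, then
\begin{equation}\label{eq:normal}
  s\lambda(s)=e^{\beta s}\,W(s)\,u(s)\qquad\text{on }(0,b),
\end{equation}
where $u=1$ near $0$, the function $W$ is positive and continuous on $(0,\infty)$,
and $G=\{c:W(c\,\cdot)=W\}$. Hence $G$ is cyclic, or $G=(0,\infty)$ and $W$ is
constant. For $a'<a<b$ and $x\in(0,1]$, we have $\lambda_a\sim_x\lambda_{a'}$ if and
only if $a'/a\in G$ and $u=1$ on $(0,ax)$.
\end{lemma}

The main step towards Theorem \ref{thm:main} is the following.

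\begin{proposition}\label{prop:germ}
Assume \textup{(H1)} and \textup{(H2)}. If $\QQ_t$ is Poisson--Kingman for some
$t>1$, then $r>0$.
\end{proposition}

The idea is to look at the cutoff in \eqref{eq:trunc}. A L\'evy density $\nu$ can
reproduce it only by having gaps in its support, and a weight near the cutoff can
come only from the left end of a gap. Observing such a weight therefore almost
determines the mixing variable of $\nu$. It leaves every value of $\Delta^\circ$
possible, because $\lambda$ is positive.

\section{The intermediate range}\label{sec:window}

\subsection{A necessary and sufficient condition}

Let $0<r<1$ and $t>1$. By Lemma \ref{lem:normal}, $S$ is bounded. Rescaling $\lambda$
and $\Delta^\circ$ together does not change the model, so assume $\sup S=1$. Then
$S\subset G$, and $(0,r]$ is the longest initial interval on which $u=1$. Put
$g_0(s):=W(s)/s$. Lemma \ref{lem:basic}(iii) gives
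\begin{equation}\label{eq:density}
  M_{\lambda_a}(dY)=w(a)\prod_{y\in Y}u(ay)\I{y\le1}\;M_{g_0}(dY),
  \qquad w(a):=e^{\beta at-\int_0^t(\lambda_a-g_0)}.
\end{equation}
Let $A$ have law proportional to $w(a)\Pc(da)$. This is the conditional law of
$\Delta^\circ$ given that $T=t$ and no weight exceeds $r$. Finally, set
\[
  \tau:=\min\{1,t-r\}.
\]

\begin{theorem}\label{thm:criterion}
In this setting, and under \textup{(H1)} and \textup{(H2)}, $\QQ_t$ is
Poisson--Kingman if and only if there are a random variable $Z$ with values in
$G\cap(0,1]$, and a locally integrable function $v\ge0$ equal to $1$ on $(0,r)$, such
that
\begin{enumerate}
\item $\EE[v(Zx)]=\EE[u(Ax)]\,\I{x\le1}$ for a.e.\ $x\in(0,t)$, and
\item $v=u$ a.e.\ on $(0,\tau)$, and the laws of $Z$ and $A$ coincide on
  $(r/\tau,\infty)$.
\end{enumerate}
The L\'evy density can then be chosen as $\nu=vg_0$.
\end{theorem}

The necessity of (ii) is related to the lemma of Kotlarski \cite{Kotlarski}, which
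recovers a common random shift from a bivariate law. Here, the data are available
only on a bounded window, and we use the Titchmarsh convolution theorem to cancel
factors.

\subsection{Examples}

If $\lambda$ has the form \eqref{eq:gamma}, then $r=1$. By \eqref{eq:trunc}, $\QQ_t$
is the law $\PD(0,\theta)$ conditioned on having no weight above $1/t$, for every
$\Pc$. It is Poisson--Kingman with density $\theta s^{-1}\I{s\le1}$.

For the stable and generalized gamma densities $cs^{-1-\alpha}e^{-\beta s}$, with
$0<\alpha<1$ and $\beta\ge0$, the group $G$ is trivial. Unless $\Pc$ is a point mass,
$r=0$, and $\QQ_t$ is Poisson--Kingman exactly when $t\le1$. The same is true for the
stable-beta densities $cs^{-1-\alpha}(1-s)^{\theta+\alpha-1}$ with $0\le\alpha<1$ and
$\theta+\alpha\ge1$, other than the scale-invariant case $(\alpha,\theta)=(0,1)$.

Both outcomes in Theorem \ref{thm:main}(iii) occur for a single density.

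\begin{proposition}\label{prop:examples}
Let $r<1$ and $\max\{1,2r\}<t\le r+\sqrt r$. Let $\lambda(s)=u(s)/s$, where
\[
  u=1\ \text{ on }(0,r],\qquad
  u(s)=1+\frac{\log(s/r)}{\log(1/\sqrt r)}\ \text{ on }[r,\sqrt r],\qquad
  u=2\ \text{ on }[\sqrt r,1],
\]
and $u(s)=2e^{1-s}$ for $s>1$. Specify $\Pc$ through the law of $A$.
\begin{enumerate}
\item If $A$ equals $r$ with probability $2/3$, and is otherwise log-uniform on
  $[\sqrt r,1]$, then $\QQ_t$ is Poisson--Kingman with density
  $\lambda(s)\I{s\le\sqrt r}$.
\item If $A$ is uniform on $[c,1]$, where $r/(t-r)<c<1$, then $\QQ_t$ is not
  Poisson--Kingman.
\end{enumerate}
\end{proposition}

\section{Irregular densities}\label{sec:irregular}

Theorem \ref{thm:counter} rests on a resonance effect. If a density is concentrated
near a fine lattice, conditioning the sum to lie on that lattice suppresses all other
jumps. To state this, fix $t>1$, and let $\mathcal G$ be the set of bounded continuous
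functions $g\ge0$ on $(0,\infty)$ with bounded support. Let $\Sigma$ be the set of
finite configurations in $(0,1)$ with sum $t$, equipped with Lebesgue measure for each
number of points. For $g\in\mathcal G$, formula \eqref{eq:M} still defines $M_{g_z}$,
which has density
\begin{equation}\label{eq:series}
  Y\mapsto e^{-\int g_z}\prod_{y\in Y}g_z(y)\qquad\text{on }\Sigma .
\end{equation}
We write $\|\cdot\|$ for the total variation norm.

\begin{lemma}\label{lem:approx}
Let $g\in\mathcal G$, let $\mu$ be a finite, absolutely continuous measure on
$\Sigma$, and let $R,\eps>0$. There are $h\in\mathcal G$ and a measure $m$ with
finitely many atoms, both supported in $(R,\infty)$, such that $g+h$ vanishes on
$(z,tz)$ for each atom $z$ of $m$, and
\[
  \int h<\eps,\qquad\|m\|<\eps,\qquad
  \Bigl\|\mu-\int M_{(g+h)_z}\,m(dz)\Bigr\|<\eps .
\]
\end{lemma}

The counterexample is built by applying the lemma repeatedly to both $\lambda$ and
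$\nu$, each time correcting the error left by the previous round.

\appendix
\section{Proofs}

The results of Section 1 are derived after the statements on which they depend.

\subsection{Proofs for Section \ref{sec:cond}}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) Let $\Phi\ge0$, write $y=t-|X|$, and set $g=0$ on $(-\infty,0]$. Substitute
$F(Y)=\sum_{x\in Y}\Phi(x,Y\setminus x)$ into \eqref{eq:M}. The term $x=y$
contributes $t^{-1}\EE_g[yg(y)\Phi(y,X)]$. By two applications of the Mecke equation
\cite[Chapter 4]{LP}, the other terms contribute
\[
  \frac1t\,\EE_g\int_0^yg(y-s)\,sg(s)\,\Phi(y-s,X\cup\{s\})\,ds
  =\frac1t\,\EE_g\bigl[\,|X|\,g(y)\,\Phi(y,X)\bigr].
\]
The total is $\EE_g[g(y)\Phi(y,X)]$, which is the case $k=1$. For $k>1$, apply the
Mecke equation to the remaining $k-1$ points.

(ii) Let $\bar g$ be $g\wedge1$ restricted to $(0,t)$. The set
$\bigcup_{k\ge2}\{\bar g^{*k}>0\}$ is open, closed under addition, and accumulates at
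$0$, so it equals $(0,\infty)$. By the Mecke equation, adding to $X$ finitely many
independent points with density proportional to $\bar g$ yields a law absolutely
continuous with respect to $\PP_g$. That proves the claim on $f_g^E$. Since
$\PP_g(|X|<\eta)>0$ for all $\eta>0$, it follows that $f_g>0$ a.e. The version
\eqref{eq:f} is then positive and lower semicontinuous. The same holds for the
density $f$ of the sum of a Poisson process on a longer interval $(0,R)$. The last
claim follows, because $f_{g^z}(y)\ge zf(zy)$ whenever $y\le t$ and $zt\le R$.

(iii) For $\PP_{\ell g}$, this is the usual likelihood ratio of Poisson processes.
Substitute it into \eqref{eq:M}.
\end{proof}

\subsection{Proofs for Section \ref{sec:origin}}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Put $U(s):=s\lambda(s)$ and choose $c\in G\setminus\{1\}$, so
$U(cs)=e^{\beta's}U(s)$ near $0$. For $\beta:=\beta'/(c-1)$, the function
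$e^{-\beta s}U(s)$ is invariant under $s\mapsto cs$ near $0$. Let $W$ be its
invariant extension to $(0,\infty)$, and define $u$ by \eqref{eq:normal}. If
$c'\in G$, the ratio $W(c's)/W(s)$ is exponential near $0$ and invariant under
$s\mapsto cs$, so it equals $1$. The converse inclusion is clear, and $G$ is closed
because $W$ is continuous.

The relation $\lambda_a\sim_x\lambda_{a'}$ now means that $a'/a\in G$ and that
$u(as)/u(a's)$ is exponential on $(0,x)$. Since $u=1$ near $0$, the latter means
$u(s)=u(sa'/a)$ on $(0,ax)$. Iterating shows that this is equivalent to $u=1$ on
$(0,ax)$.
\end{proof}

For the rest of this subsection, we assume the hypotheses of
Proposition \ref{prop:germ}, and put $\eta:=\min\{1,t-1\}/8$. Since
$\PK(\nu|zt)=\PK(\nu^z|t)$, there are a L\'evy density $\nu$ and a measure $\gamma$
with
\begin{equation}\label{eq:mix}
  \int M_{\lambda_a}\Pc(da)=\int M_{\nu^z}\gamma(dz).
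\end{equation}
By Lemma \ref{lem:basic}(ii), $\gamma$ is finite on compact subsets of $(0,\infty)$.
Let $\Gamma$ be its support in $(0,\infty)$. By Lemma \ref{lem:basic}(i), for every
$k\ge1$ and every $E$,
\begin{equation}\label{eq:moment}
  \int\prod_{i=1}^k\lambda_a(x_i)\,f^E_{\lambda_a}(t-|x|)\,\Pc(da)
  =\int\prod_{i=1}^k\nu^z(x_i)\,f^E_{\nu^z}(t-|x|)\,\gamma(dz)<\infty
\end{equation}
for a.e.\ $x$ with $|x|<t$. Hypothesis (H2) enters through the bound
\begin{equation}\label{eq:bound}
  \sup_{a\in S}\Bigl(1+\sup_{[\delta,1]}\lambda_a\Bigr)^k\,
  \PP_{\lambda_a}(|X|\le t)<\infty\qquad\text{for all }k\ge1,\ \delta\in(0,1).
\end{equation}
This is clear if $S$ is compact. Otherwise, let $\Lambda:=\int_{\delta/2}^1\lambda_a$.
Then $\lambda_a\le C(1+\Lambda)/\delta$ on $[\delta,1]$. As $|X|\le t$ allows at most
$2t/\delta$ points above $\delta/2$, the probability is at most
$e^{-\Lambda}(1+\Lambda)^{2t/\delta}$, and \eqref{eq:bound} follows.

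\begin{lemma}\label{lem:apriori}
For each $z\in\Gamma$, we have $\nu=0$ a.e.\ on $(z,tz)$. If $K\subset\Gamma$ is
compact, then $x\mapsto\int_K\nu^z(x)\gamma(dz)$ is essentially bounded on
$[\frac12,1]$, and $\sup_{z\in K}\|\nu^z\|_{L^2[\delta,1/4]}<\infty$ for all
$\delta>0$.
\end{lemma}

\begin{proof}
Take $E$ to be the whole space in \eqref{eq:moment}. For $k=1$, the left side
vanishes on $(1,t)$. That gives the first claim for $\gamma$-a.e.\ $z$, and the set
of $z$ for which it holds is closed.

Choose $\eta'>0$ such that $\int_{\eta'}^\eta\nu^z\ge1$ for all $z\in K$. Use
\eqref{eq:moment} with $k+1$ variables, and integrate the last one over
$[\eta',\eta]$. Bounding the left side by \eqref{eq:bound}, and the right side from
below by Lemma \ref{lem:basic}(ii), shows that $\int_K\prod_{i\le k}\nu^z(x_i)\gamma(dz)$
is essentially bounded on $\{x_i\ge\delta,\ |x|\le1\}$. For $k=1$, this is the second
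claim. For $k=2$, average over small squares centered on the diagonal. Lebesgue
differentiation and Fatou's lemma give
$\int_K\|\nu^z\|^2_{L^2[\delta,1/2]}\gamma(dz)<\infty$. As $K$ and $\delta$ are
arbitrary, $\nu$ is locally square integrable on $(0,z/2)$ for every $z\in\Gamma$,
which implies the third claim.
\end{proof}

The next lemma lets us discard large values of $z$. It is the only place where (H1)
is used.

\begin{lemma}\label{lem:local}
The set $\Gamma$ has a smallest element $z_0>0$. With $q:=t^{1/3}$, there are
increasing events $E_J$, for $J\in\mathbb N$, with the following properties.
\begin{enumerate}
\item $\PP_{\nu^z}(E_J)=0$ for all $z\in\Gamma$ with $z\ge q^J$.
\item There is a $J_0$ such that $\PP_{\lambda_a}(E_J,|X|<\eta)>0$ for all
  $J\ge J_0$ and all $a\in S$.
\item For $\gamma$-a.e.\ $z$, we have $\PP_{\nu^z}(E_J,|X|<\eta)>0$ for all
  sufficiently large $J$.
\end{enumerate}
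\end{lemma}

\begin{proof}
Let $N$ be the set of integers $n$ for which $\Gamma$ meets $[q^n,q^{n+1})$, and put
$I_j:=(q^{1-j},q^{2-j})$. If $m\in N$, then $\nu=0$ a.e.\ on $(q^{m+1},q^{m+3})$.
Hence $\nu^z=0$ a.e.\ on $I_{n-m}$ whenever $z\in[q^n,q^{n+1})$. For $n\in N$, let
$V_n$ be the event that $X$ avoids $I_{n-m}$ for all $m\in N$ with $m\le n-2$. Then
$\PP_{\nu^z}(V_n)=1$ for $z\in[q^n,q^{n+1})$.

By (H1), there is a $c_a>0$ with $\int_{I_j}\lambda_a\ge c_a$ for all $j\ge2$. Hence
\[
  \PP_{\lambda_a}(V_n)\le\exp\bigl(-c_a\,\#\{m\in N:m\le n-2\}\bigr).
\]
If $N$ were unbounded below, \eqref{eq:moment} would fail for $E=\bigcup_nV_n$. So
$m_0:=\min N$ and $z_0$ exist, and $\sum_{n\in N}\PP_{\lambda_a}(V_n)<\infty$. The
events $E_J:=\bigcap_{n\in N,\,n\ge J}V_n^c$ are increasing, satisfy (i), and
$\PP_{\lambda_a}(E_J)\uparrow1$.

For (ii), choose $J_0\ge m_0+2$ with $\sum_{n\ge J_0}q^{2+m_0-n}<\eta/2$. Given $a$,
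there is a $J'>J_0$ with $\PP_{\lambda_a}(E_{J'},|X|<\eta/2)>0$. Adding one point in
$I_{n-m_0}$ for each $J_0\le n<J'$ leads into $E_{J_0}\cap\{|X|<\eta\}$. That event
therefore has positive probability.

For (iii), let $E$ be the complement of $\bigcup_JE_J$. The left side of
\eqref{eq:moment} then vanishes for all $k$. By the first claim of
Lemma \ref{lem:basic}(ii), $f^E_{\nu^z}=0$ a.e.\ on $(0,t)$ for $\gamma$-a.e.\ $z$.
Hence $\PP_{\nu^z}(E_J,|X|<\eta)\uparrow\PP_{\nu^z}(|X|<\eta)>0$.
\end{proof}

To detect exponential tilts, define for L\'evy densities $g$ and $h$
\[
  B_h[g](x,y):=\frac{g(x)g(y)h(x+y)-h(x)h(y)g(x+y)}{1+h(x+y)+h(x)h(y)} .
\]
This is a linear combination of $g(x)g(y)$ and $g(x+y)$, with bounded coefficients
that do not depend on $g$. The arguments have the same sum in both terms, so
$B_h[g]$ can be inserted as a factor in \eqref{eq:moment}.

\begin{lemma}\label{lem:tests}
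\textup{(i)} Suppose one of $g$ and $h$ is positive and continuous on $(0,\eps)$. Then
$g\sim_\eps h$ if and only if $B_h[g]=0$ a.e.\ on $\{x+y<\eps\}$.

\textup{(ii)} Let $C\subset\mathbb R^d$ be compact, and let $\mu$ be $\sigma$-finite.
Let $D_\omega\in L^2(C)$, and let $\kappa_\omega\ge0$ be continuous on $C\times C$,
both measurable in $\omega$, with
$\int\|D_\omega\|_2^2\|\kappa_\omega\|_\infty\,\mu(d\omega)<\infty$. If
$\int D_\omega(p)D_\omega(p')\kappa_\omega(p,p')\mu(d\omega)=0$ for a.e.\ $(p,p')$,
then $D_\omega(p)^2\kappa_\omega(p,p)=0$ for a.e.\ $(\omega,p)$.
\end{lemma}

\begin{proof}
(i) Let $\ell$ be the ratio of the two densities, with the positive one in the
denominator. It is locally integrable, and is not a.e.\ zero on any interval
$(0,\delta)$. The condition reads $\ell(x+y)=\ell(x)\ell(y)$ a.e. Integrating in $y$
against test functions supported near $0$ shows that $\ell$ has a continuous version.
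A zero at $x$ would give zeros at all $x/n$, and hence $\ell=0$. So $\log\ell$ is
continuous and additive. The converse is immediate.

(ii) Integrate against an approximate identity in $p-p'$. For each $\omega$, the
result is bounded by $\|D_\omega\|_2^2\|\kappa_\omega\|_\infty$ and tends to
$\int_CD_\omega(p)^2\kappa_\omega(p,p)\,dp$. Apply dominated convergence.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:germ}]
Let $J\ge J_0$ be so large that the compact set $K:=\Gamma\cap(0,q^J]$ is non-empty.
Let $\chi$ be the indicator of an interval $[\eta',\eta]$, where $0<\eta'<\eta$ and
$\int\chi\nu^z>0$ for all $z\in K$. For $g=\lambda_a$ with $a\in S$, or $g=\nu^z$ with
$z\in\Gamma$, define
\[
  \kappa_g:=(\chi g)*(\chi g)*f_g^{E_J}\qquad\text{on }[0,t].
\]
This function is continuous and bounded by $\|\chi g\|_2^2\,\PP_g(|X|\le t)$. It is
positive on $(3\eta,t]$ if $\PP_g(E_J,|X|<\eta)>0$. By Lemmas \ref{lem:apriori} and
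\ref{lem:local}, $\kappa_{\nu^z}$ is bounded uniformly in $z\in K$, and vanishes for
$z\in\Gamma\setminus K$. Integrating two additional variables against $\chi$ shows
that \eqref{eq:moment} remains true with $\kappa$ in place of $f^E$.

Given L\'evy densities $h_1,\dots,h_m$ and $\eps\le\eta/m$, let $\Omega$ be the set of
$p=(x_j,y_j)_{j\le m}$ with $x_j,y_j>0$ and $x_j+y_j<\eps$. Put
$D_g(p):=\prod_jB_{h_j}[g](x_j,y_j)$. By linearity, each of the expressions
\begin{equation}\label{eq:tests}
  g(x)D_g(p)D_g(p')\,\kappa_g(t-x-|p|-|p'|)
  \qquad\text{and}\qquad
  D_g(p)D_g(p')\,\kappa_g(t-|p|-|p'|)
\end{equation}
has the same integral for $g=\lambda_a$ under $\Pc$ as for $g=\nu^z$ under $\gamma$,
for a.e.\ $x\in(0,1)$ and $p,p'\in\Omega$.

\smallskip\noindent\emph{Step 1: The densities $\lambda_a$ fall into finitely many
classes.} For $z\in K$, let $e(z)\in(0,z]$ be the essential supremum of
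$\{s\le z:\nu(s)>0\}$. This function is non-decreasing, and by
Lemma \ref{lem:apriori} its distinct values differ by a factor of at least $t$. It
therefore takes finitely many values $e_1,\dots,e_m$. Choose $h_j:=\nu^{e_j}$, and fix
a compact $C\subset\Omega$.

Average the first identity in \eqref{eq:tests} over $x\in(1-\delta,1)$. Only those
$z\in K$ with $e(z)>(1-\delta)z$ contribute. The $L^1(C\times C)$ norm of the
$\gamma$-side is thus at most
\[
  \sup_{z\in K}\|\kappa_{\nu^z}\|_\infty\;\cdot\!\!
  \sup_{z\in K:\,e(z)>(1-\delta)z}\!\!\|D_{\nu^z}\|^2_{L^1(C)}\;\cdot\;
  \frac1\delta\int_{1-\delta}^1\int_K\nu^z(x)\,\gamma(dz)\,dx .
\]
The outer factors are bounded, by Lemma \ref{lem:apriori}. The middle factor tends to
$0$ with $\delta$: dilation is continuous in $L^1_{\rm loc}$, so
$B_{h_j}[\nu^z]\to B_{h_j}[h_j]=0$ in $L^1_{\rm loc}$ as $z\to e_j$, while the other
factors of $D_{\nu^z}$ stay bounded there. On the $\Pc$-side, \eqref{eq:bound}
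permits dominated convergence. Hence
\[
  \int\lambda_a(1)\,D_{\lambda_a}(p)D_{\lambda_a}(p')\,
  \kappa_{\lambda_a}(t-1-|p|-|p'|)\,\Pc(da)=0\qquad\text{a.e.}
\]
We have $\lambda_a(1)>0$ and $t-1-2|p|>3\eta$. By Lemmas \ref{lem:local}(ii) and
\ref{lem:tests}(ii), $D_{\lambda_a}=0$ a.e.\ for $\Pc$-a.e.\ $a$. The factors of
$D_{\lambda_a}$ depend on separate variables, so one of them vanishes a.e. That is a
closed condition on $a$. Thus every $a\in S$ satisfies $\lambda_a\sim_\eps h_j$ for
some $j$.

\smallskip\noindent\emph{Step 2: The densities $\nu^z$ fall into the same classes.}
After decreasing $\eps$ and $m$, we can replace the $h_j$ by representatives
$h_j=\lambda_{a_j}$, with $a_j\in S$, such that $h_i\not\sim h_j$ for $i\ne j$, and
each $\lambda_a$ with $a\in S$ still satisfies $\lambda_a\sim_\eps h_j$ for some $j$.
The $\Pc$-side of the second identity in \eqref{eq:tests} then vanishes, for every
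$J$. By Lemma \ref{lem:apriori}, we may apply Lemma \ref{lem:tests}(ii) to the
$\gamma$-side. Letting $J\to\infty$ and using Lemma \ref{lem:local}(iii) gives
$D_{\nu^z}=0$ a.e.\ for $\gamma$-a.e.\ $z$. As before, every $z\in\Gamma$ then
satisfies $\nu^z\sim_\eps h_j$ for some $j$.

In particular, $\nu>0$ a.e.\ on $(0,\eps z)$. Since $\nu$ vanishes on $(z_0,tz_0)$, we
get $z\le z_0/\eps$, so \emph{$\Gamma$ is compact}. Let $S_j$ and $\Gamma_j$ be the
parts of $S$ and $\Gamma$ belonging to class $j$. The sets $S_j$ are disjoint and
closed in $S$, hence open in $S$, so $\Pc(S_j)>0$.

\smallskip\noindent\emph{Step 3: Separating the classes.} For $g$ in class $j$, write
$g(s)=e^{\beta s}\hat g(s)$ with $\hat g=h_j$ on $(0,\eps)$. By
Lemma \ref{lem:basic}(iii), applied to the restrictions to $(0,\eps)$, there is a
$c(g)>0$ such that $f_g(y)=c(g)e^{\beta(y-t)}f_{h_j}(y)$ for $y<\eps$. Apply
\eqref{eq:moment} to
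\[
  g(x)\prod_{i\ne j}B_{h_i}[g](p_i)\prod_{i=1}^ng(s_i)\;f_g(t-x-|p|-|s|),
\]
where each $|p_i|$, each $s_i$, and the argument of $f_g$ lie in $(0,\eps)$. This
expression vanishes outside class $j$. On class $j$, it equals $c(g)\hat g(x)$ times
a factor that does not depend on $g$. Since $h_i\not\sim h_j$, for each $x\in(0,t)$
and suitable $n$ this factor is non-zero on a set of $(p,s)$ of positive measure.
Dividing by it gives
\begin{equation}\label{eq:class}
  F_j(x):=\int_{S_j}c(\lambda_a)\hat\lambda_a(x)\,\Pc(da)
  =\int_{\Gamma_j}c(\nu^z)\widehat{\nu^z}(x)\,\gamma(dz)<\infty
  \qquad\text{for a.e.\ }x\in(0,t).
\end{equation}
Taking $x<\eps$ shows that $\int_{S_j}c(\lambda_a)\Pc(da)<\infty$ and
$\Gamma_j\ne\emptyset$.

\smallskip\noindent\emph{Step 4: There is only one class.} Suppose $m\ge2$. Then
$G\ne(0,\infty)$, so $G$ is discrete. Each $S_j$ and each $\Gamma_j$ lies in a coset
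of $G$. Since $\Gamma$ is compact, it is finite.

Each $F_j$ is positive and continuous on $(0,1]$, and vanishes on $(1,t)$. Continuity
is clear if $S_j$ is a single point. Otherwise, Lemma \ref{lem:normal} gives
$\hat\lambda_a(x)=h_j(x)u(ax)/u(a_jx)$ for $x\le1$. Either $S_j$ has a largest
element, or it is unbounded and $u\equiv1$. In both cases, dominated convergence
applies.

Label the classes so that $z^*:=\max\Gamma$ belongs to $\Gamma_1$. For $j=1$,
\eqref{eq:class} expresses $\nu(z^*x)$ in terms of $F_1(x)$ and finitely many values
$\nu(zx)$ with $z<z^*$, with continuous coefficients. As $\nu$ has a continuous
version near $0$, induction shows that it has one on $(0,z^*)$. The right side of
\eqref{eq:class} for $j=2$ is then continuous near $x=1$, whereas $F_2$ jumps there.
This contradiction shows $m=1$, and so $r\ge\eps$.
\end{proof}

\subsection{Proofs for Section \ref{sec:window}}

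We use the Titchmarsh convolution theorem in the following form, which follows from
\cite[Theorem 4.3.3]{Hormander} by truncation. If $\sigma$ and $\sigma'$ are non-zero
signed Radon measures on $\mathbb R$ with supports bounded below, then
\[
  \inf\supp(\sigma*\sigma')=\inf\supp\sigma+\inf\supp\sigma' .
\]
In particular, suppose two convolutions of measures on $[0,\infty)$ agree on an
interval $[0,L)$. Then a common factor whose support contains $0$ can be cancelled.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Let $\nu=vg_0$, where $v=1$ on $(0,\eps)$ for some $\eps\le r$. For
$z\in G\cap(0,1]$, the measure $M_{\nu^z}$ is proportional to
$\prod_{y\in Y}v(zy)\,M_{g_0}(dY)$. By Lemma \ref{lem:basic}, the distribution under
$M_{g_0}$ of the points exceeding $\eps$ is equivalent to Lebesgue measure on
$\bigcup_{k\ge0}\{x\in(\eps,t)^k:|x|<t\}$. Comparing with \eqref{eq:density}, we see
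that \eqref{eq:mix} holds for some $\gamma$ on $G\cap(0,1]$ if and only if there is a
random variable $Z$ in $G\cap(0,1]$ with
\begin{equation}\label{eq:products}
  \EE\prod_{i=1}^ku(Ax_i)\I{x_i\le1}=\EE\prod_{i=1}^kv(Zx_i)
  \qquad\text{for all $k$ and a.e.\ $x$ with }|x|<t.
\end{equation}

\emph{Sufficiency.} Coordinates $x_i\le r$ contribute a factor $1$ to both sides of
\eqref{eq:products}, so assume all $x_i>r$. The case $k=1$ is condition (i). That
condition also shows that both sides vanish if some $x_i>1$. In the remaining case,
$k\ge2$ and all $x_i<\tau$. Values of $A$ or $Z$ not exceeding $r/\tau$ then give the
product $1$, and larger values contribute equally to both sides by (ii).

\emph{Necessity.} Assume \eqref{eq:mix}. The proof of Proposition \ref{prop:germ}
shows that $\Gamma$ is compact and that $\nu^z\sim g_0$ for all $z\in\Gamma$. Rescale
$\nu$ so that $\max\Gamma=1$, and tilt it so that $\nu=g_0$ near $0$. Then
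$\Gamma\subset G$, and \eqref{eq:products} holds for $v:=\nu/g_0$ and a variable $Z$
with support $\Gamma$. The case $k=1$ is (i).

Let $\mu$ and $\mu'$ be the laws of $-\log A$ and $-\log Z$. For $y<\log(1/r)$, put
$F(y):=u(re^y)-1$ and $F'(y):=v(re^y)-1$; primes do not denote derivatives. The
supports of $\mu$, $\mu'$ and $F$ all have infimum $0$, and (i) reads
\begin{equation}\label{eq:first}
  F*\mu=F'*\mu'\qquad\text{on }(-\infty,\log(1/r)).
\end{equation}
By Titchmarsh's theorem, $\inf\supp F'=0$, so $v=1$ a.e.\ on $(0,r)$. If $\tau\le r$,
nothing remains to be shown. Otherwise, fix $0<L<\log(\tau/r)$, and choose
$0<l<L/2$ with $re^l+re^L<t$. For a continuous function $\phi$ with compact support in
$(0,l)$, define a signed measure on $[0,l]$ by
\[
  \sigma_\phi(d\alpha):=\Bigl(\int\phi(y)F(y-\alpha)\,dy\Bigr)\mu(d\alpha),
\]
and define $\sigma'_\phi$ in the same way from $F'$ and $\mu'$. The cases $k\le2$ of
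\eqref{eq:products} give
\begin{equation}\label{eq:second}
  F*\sigma_\phi=F'*\sigma'_\phi\qquad\text{on }[0,L).
\end{equation}
For two test functions, it follows that
$F*\sigma_\phi*\sigma'_\psi=F*\sigma_\psi*\sigma'_\phi$ on $[0,L)$. Cancel $F$. Both
remaining measures live on $[0,2l]\subset[0,L)$, so
$\sigma_\phi*\sigma'_\psi=\sigma_\psi*\sigma'_\phi$ on all of $\mathbb R$, and we may
take Laplace transforms.

The transform of $\sigma_\phi$ at $p$ is $\hat\sigma_\phi(p)=\int\phi\cdot(F*\mu_p)$,
where $\mu_p(d\alpha):=e^{-p\alpha}\mu(d\alpha)$. As $0\in\supp(F*\mu)$, there is a
$\psi$ with $\hat\sigma_\psi(0)\ne0$. For real $p$ near $0$, put
$R(p):=\hat\sigma'_\psi(p)/\hat\sigma_\psi(p)$. Then
$\hat\sigma'_\phi(p)=R(p)\hat\sigma_\phi(p)$ for all $\phi$, that is,
\[
  F'*\mu'_p=R(p)\,F*\mu_p\qquad\text{on }[0,l).
\]
Convolve with $\mu'$, use \eqref{eq:first}, and cancel $F$. The result is
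$\mu*\mu'_p=R(p)\,\mu_p*\mu'$ on $[0,l)$. As $\delta\downarrow0$, both convolutions
give $[0,\delta]$ the mass $(1+O(\delta))\,(\mu*\mu')[0,\delta]$, which is positive.
Hence $R(p)=1$ for all $p$ near $0$. The transforms are entire, so
$\sigma_\phi=\sigma'_\phi$.

Now \eqref{eq:second} says that $(F-F')*\sigma_\phi=0$ on $[0,L)$. For every
$\delta>0$, we can choose $\phi$ so that $\sigma_\phi$ is non-zero and supported in
$[0,\delta]$. Titchmarsh's theorem hence gives $F=F'$ a.e.\ on $[0,L)$. Cancelling $F$
in \eqref{eq:first} gives $\mu=\mu'$ on $[0,L)$. Letting $L\uparrow\log(\tau/r)$
proves (ii).
\end{proof}

\begin{lemma}\label{lem:obstruct}
If $t>2r$ and the conditions of Theorem \ref{thm:criterion} hold, then $Z\ge\tau$
almost surely, and $\PP(A\le r/\tau)=\PP(Z\le r/\tau)>0$.
\end{lemma}

\begin{proof}
By condition (i), almost surely $v=0$ a.e.\ on $(Z,tZ)$. Since $v=u>0$ on $(0,\tau)$,
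we get $Z\ge\tau$. The two probabilities are equal by (ii). If they vanish, $A$ and
$Z$ have the same law. Cancelling it in \eqref{eq:first} gives $v=u>0$ a.e.\ on
$(0,1)$, and so $Z=1$ almost surely. Then $S=\{1\}$, which contradicts $r<1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:examples}]
In both cases, (H1) and (H2) hold, $G=(0,\infty)$, the radius is $r$, and
$\tau=t-r\le\sqrt r\le r/\tau$. Part (ii) is immediate from
Lemma \ref{lem:obstruct}.

For part (i), let $v(s):=u(s)\I{s\le\sqrt r}$, and obtain $Z$ from $A$ by moving the
atom from $r$ to $\sqrt r$. Condition (ii) of Theorem \ref{thm:criterion} is clear,
and so is condition (i) for $x\le\sqrt r$ and for $x>1$. For $\sqrt r<x\le1$, put
$p:=\log(x/\sqrt r)/\log(1/\sqrt r)$. The log-uniform part contributes
$\frac13\cdot2p$ to $\EE[u(Ax)]-\EE[v(Zx)]$. The atoms contribute
$\frac23(1-u(x\sqrt r))=-\frac23p$. The sum is $0$.
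\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $r=1$, the measures $M_{\lambda_a}$ with $a\in S$ are proportional, so
$\QQ_t=\PK(\lambda_a|t)$. If $t\le1$, then $M_{\lambda_a}=M_{\lambda^a}$, and $\QQ_t$
is Poisson--Kingman with density $\lambda$. Let $t>1$ and $r<1$. The case $r=0$ is
Proposition \ref{prop:germ}, so assume $r>0$.

If $t\le2r$, then $\tau\le r$. The conditions of Theorem \ref{thm:criterion} then hold
for $Z=1$ and $v(x):=\EE[u(Ax)]\I{x\le1}$, which is bounded by (H2). If $t>2r$ and
$\QQ_t$ is Poisson--Kingman, Lemma \ref{lem:obstruct} gives $\tau\le r/\tau$. As
$r<1$, this means $t-r\le\sqrt r$. Part (iii) is Proposition \ref{prop:examples}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
If $r<1$, then $r+\sqrt r<2$, which settles the case $t\ge2$. In the other two cases,
$r>0$ implies $r=1$, by Lemma \ref{lem:normal} or by analytic continuation. If $r=1$
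and $S$ lies in no geometric progression, then $G=(0,\infty)$. So $W$ is constant,
and $u=1$ on $(0,\sup S)$. Conversely, \eqref{eq:gamma} implies $r=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:range}]
The arguments for $t\le1$ and for $r=1$ use no hypotheses, which gives sufficiency.
For necessity, let $t>1$, and let $\Pc$ be uniform on $[n,2n]$. Then $\QQ_t$ is
defined: by \eqref{eq:trunc}, the mass of $M_{\lambda_a}$ is at most a constant times
$f(at)$, where $f$ is the density of the sum of a Poisson process with intensity
$\lambda$ on $(0,2nt)$. Theorem \ref{thm:main} gives $r+\sqrt r>1$, so $r>1/4$. By
Lemma \ref{lem:normal}, $W$ is constant and $u=1$ on $(0,n/2)$. Let $n\to\infty$.
\end{proof}

\subsection{Proofs for Section \ref{sec:irregular}}

\begin{proof}[Proof of Lemma \ref{lem:approx}]
Almost every $(x_1,\dots,x_k)\in\Sigma$ has distinct coordinates and satisfies
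$\sum n_ix_i\ne t$ for all $n\in\mathbb N_0^k$ other than $(1,\dots,1)$. These
configurations form an open set, since locally only finitely many $n$ matter. By a
product partition of unity, $\mu$ can thus be approximated by finite sums of measures
with densities $\prod_i\varphi_i(x_i)$. Here the $\varphi_i\ge0$ are continuous and
supported in disjoint compact intervals $I_i\subset(0,1)$, and
\begin{equation}\label{eq:generic}
  t\notin n_1I_1+\dots+n_kI_k\qquad\text{for all }n\ne(1,\dots,1).
\end{equation}
The terms can be treated one after another, each time increasing $R$ beyond $t$ times
the atoms already placed. So consider a single term, and note $k\ge2$.

Choose $c>0$ with $c\sum_i\int\varphi_i<\eps$. Choose $z_1$ so large that all
intervals $z_1I_i$ lie beyond $R$ and beyond the support of $g$. Choose
$\delta\in(0,1)$ so small that the intervals $I_i/y$ satisfy \eqref{eq:generic} for
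$1\le y\le1+\delta$, and that
\[
  \bar\varphi(x):=\frac1\delta\int_1^{1+\delta}\prod_{i=1}^ky\,\varphi_i(yx_i)\,dy
\]
is within $\eps/2$ of $\prod_i\varphi_i(x_i)$ in $L^1(\Sigma)$. Let $\psi$ be a
continuous probability density on $\mathbb R/\mathbb Z$. For large $N$, put
\[
  h(s):=\frac c{z_1}\,\psi(Ns)\sum_{i=1}^k\varphi_i(s/z_1),
\]
so $\int h\to c\sum_i\int\varphi_i$ as $N\to\infty$. Let $m$ be uniform on
$\{z\in[z_1,(1+\delta)z_1]:Ntz\in\mathbb Z\}$, with total mass
$e^{\int(g+h)}c^{-k}/\psi^{*k}(0)$. The function $g+h$ vanishes beyond $z_1$.

Expand the product \eqref{eq:series} for $g_z+h_z$. The terms containing a factor
$g_z$ have total mass at most $\sup g_z\le2z_1\sup g$, because the density of a
compound Poisson sum, away from its atom, is bounded by the supremum of the intensity.
By concentrating $\psi$ symmetrically near $0$, we make $\psi^{*k}(0)$ so large that,
for all large $N$, we have $\|m\|<\eps$ and these terms contribute less than $\eps/4$.

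By \eqref{eq:generic}, the remaining terms use each $\varphi_i$ exactly once. Their
mixture under $m$ has as its density the average, over the atoms $z=n/(Nt)$, of
\[
  \frac1{\psi^{*k}(0)}\prod_{i=1}^k\frac z{z_1}\,
  \varphi_i\Bigl(\frac{zx_i}{z_1}\Bigr)\,\psi\Bigl(\frac{nx_i}t\Bigr).
\]
For a.e.\ $x$, Weyl's theorem shows that $(nx_i/t)_{i\le k}$ is equidistributed in the
subgroup of $(\mathbb R/\mathbb Z)^k$ on which the coordinates sum to $0$. The mean of
$\psi^{\otimes k}$ over this subgroup is $\psi^{*k}(0)$. The average therefore
converges boundedly and a.e.\ to $\bar\varphi$ as $N\to\infty$. Take $N$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
We first show that small jumps can be added almost without increasing the distance
between two mixtures. Let $\phi$ be a continuous probability density on $\mathbb R$
supported in $[1,2]$, and put
\[
  H_L(s):=\frac1{Ls}\,\phi\Bigl(\frac{\log(1/s)}L\Bigr).
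\]
Then $H_L\in\mathcal G$ and $\int H_L=1$. Define a sub-Markov kernel $\Theta_L$ as
follows: sample a Poisson process $X$ with intensity $H_L$, and if $|X|<t$, map $Y$ to
$X\cup(1-|X|/t)Y$. For fixed $g\in\mathcal G$ and $z>0$, we claim
\begin{equation}\label{eq:hump}
  \|M_{(g+H_L)_z}-\Theta_LM_{g_z}\|\to0\qquad\text{as }L\to\infty .
\end{equation}
To see this, expand \eqref{eq:series} again. By \eqref{eq:M}, the terms without a
factor $g_z$ have mass $O(1/L)$. The others are obtained by sampling $X$ with
intensity $(H_L)_z$, and adding a configuration with sum $y=t-|X|$ and density
\eqref{eq:series}. The latter measure has mass at most $\sup g_z$. After rescaling to
sum $t$, it is continuous in total variation at $y=t$, by dominated convergence.
Since $|X|\to0$ in probability and $\|(H_L)_z-H_L\|_{L^1}\to0$, \eqref{eq:hump}
follows.

We now update functions $\lambda,\nu\in\mathcal G$ and finitely supported measures
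$\pi,\gamma$ in rounds, keeping $\nu=0$ on $(z,tz)$ for every atom $z$ of $\gamma$.
Start with $\lambda=\nu=0$, $\pi=\delta_1+\delta_2$ and $\gamma=0$. Write
\[
  \mathcal E:=\int M_{\lambda_a}\pi(da)-\int M_{\nu_z}\gamma(dz),
\]
and call the summands, with their weights, components. Round $n\ge1$ starts with
$\|\mathcal E\|\le2^{-n}$ and has three steps.
\begin{enumerate}
\item Add to $\lambda$ a function in $\mathcal G$ that is positive on $(0,n)$, with
  supremum and integral at most $2^{-n}$.
\item Add $H_{L_n}$ to both $\lambda$ and $\nu$, where $L_n>2L_{n-1}$ and $L_0:=1$.
\item Apply Lemma \ref{lem:approx} to $\lambda$ and the negative part of $\mathcal E$,
  and to $\nu$ and the positive part. Use $\eps=2^{-n-2}$, and an $R$ exceeding both
  $n$ and $t$ times every existing atom. Add the resulting functions to $\lambda$ and
  $\nu$, and the resulting measures to $\pi$ and $\gamma$.
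\end{enumerate}
Choose the function in (i) small and $L_n$ large. By \eqref{eq:series},
\eqref{eq:hump} and the fact that $\Theta_L$ is a contraction, the first two steps
then leave $\|\mathcal E\|\le2^{1-n}$, and change the masses of the existing
components by at most $2^{-n}$ in total. The third step does not affect existing
components. It creates new ones of total mass at most $2^{2-n}$, and leaves
$\|\mathcal E\|\le2^{-n-1}$.

The functions increase, locally uniformly, to continuous L\'evy densities $\lambda$
and $\nu$ that are integrable at infinity. Moreover, $\lambda>0$, and
$s\lambda(s)\to0$ as $s\downarrow0$. The measures increase to finite measures $\pi$
and $\gamma$. For a fixed atom $a$, the functions $s\lambda_a(s)$ are bounded
uniformly over all rounds, and likewise for $\nu$. Couple the Poisson processes
monotonically. Since the limiting sum has a density, dominated convergence in
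\eqref{eq:M} shows that each component converges weakly, as a measure on ranked
sequences in $\ell^1$. At all times, the components created from round $n$ on have
total mass $O(2^{-n})$. In the limit, therefore,
\[
  \int M_{\lambda_a}\pi(da)=\int M_{\nu_z}\gamma(dz)=\int M_{\nu^z}\gamma(dz),
\]
and this measure is finite and non-zero. So $\QQ_t$ is Poisson--Kingman for
$\Pc:=\pi/\|\pi\|$.

Finally, $1,2\in S$. If $r$ were positive, Lemma \ref{lem:normal} would bound
$s\lambda(s)$ away from $0$ near the origin. Hence $r=0$.
\end{proof}

\end{document}
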